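\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}

\title{Critical Points of Minimizers of Non-Differentiable Functionals
in the Plane: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cecchini and Magnanini proved that, if $f$ is strictly convex and
$f'(0)>0$, no critical point of a $C^1$ minimizer of $\int f(|\na u|)$ in
the plane is isolated. We give a short proof that counts the sign changes of
$u$ on small circles. It needs no stream function, no index of critical
points and no regularity theory, and it involves only the first derivatives
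of $u$ and $f$.
\end{abstract}

\begin{center}
{\scriptsize\textbf{MSC:} 35B38, 35J20, 35J70.}
\end{center}

\section{Introduction}

\subsection{Motivations: a conjecture of Talenti.}
Let $\Om$ be a bounded domain in the plane, and consider the functional
\begin{equation}\label{defJ}
\cJ(u)=\int_\Om f(|\na u|)\,dx\,dy .
\end{equation}
When $f'(0)>0$, the integrand has a conical singularity at $\na u=0$, and
the formal Euler--Lagrange equation
\begin{equation}\label{EL}
\operatorname{div}\sigma=0,\qquad
\sigma=f'(|\na u|)\,\frac{\na u}{|\na u|},
\end{equation}
loses its meaning at the critical points of $u$. One would therefore like to
know what the set of these points looks like.

The case $f'(\rho)=\sqrt{1+\rho^2}$ arises in the work of Magnanini and
Talenti \cite{MT} on complex solutions of the eikonal equation, where
isolated non-degenerate critical points of classical solutions are ruled
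out. Talenti conjectured that minimizers have no isolated critical points at
all. Cecchini and Magnanini \cite{CM} proved this for minimizers of class
$C^1$; see also the survey \cite{Ma}.

Their proof, the only one known to us, has two parts. In the first, they
construct a stream function and combine it with the description of level
sets near an isolated critical point given in \cite{AM}, to show that such a
point has index zero. In the second, they obtain second derivatives of $u$
from elliptic regularity. A refined Sard lemma and the coarea formula then
turn the vanishing of the index into $\det\na^2u=0$, and Bernstein's
inequality forces $u$ to be constant. The purpose of this note is to show
that none of this apparatus is needed.

\subsection{Main result.}
Our assumptions on $f$ are
\begin{equation}\label{hyp}
f\ \text{is strictly convex},\qquad f\in C^1([0,+\infty)),\qquad f'(0)>0 .
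\end{equation}
Given a function $\psi$ on $\pa\Om$, we consider the problem
\begin{equation}\label{varpb}
\min\{\cJ(w):\ w\in\mathrm{Lip}(\overline\Om),\ w=\psi\ \text{on }\pa\Om\}.
\end{equation}

\begin{thm}\label{main}
Let $f$ satisfy \eqref{hyp} and let $u\in C^1(\Om)$ solve \eqref{varpb}.
Then no critical point of $u$ is isolated.
\end{thm}

This is \cite[Theorem 1.1]{CM}. There it is also assumed that
$f\in C^{2,\lambda}_{loc}((0,+\infty))$ and, to secure the existence of $u$,
that $\psi$ satisfies a bounded slope condition. We use neither assumption.

If $z_0$ were an isolated critical point, the following two facts would
contradict each other.
\begin{itemize}
\item[(i)] The graph of $u$ is a saddle surface, and for this reason
$u-u(z_0)$ changes sign at least four times on almost every small circle
centered at $z_0$.
\item[(ii)] Since $|\sigma|$ is close to the positive constant $f'(0)$ near
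$z_0$, equation \eqref{EL} allows, on average, hardly more than $\pi$ sign
changes on these circles.
\end{itemize}

Both facts rest on older ideas. The saddle property of minimizers, and the
method of cutting a saddle surface with planes, belong to the classical work
of Haar, Rad\'o and von Neumann; see \cite{Ra,vN}. To prove (i) we turn a
plane about a fixed line and observe on which side of a given point a
connecting path passes. Petrunin and Stadler use a device of this kind for a
different purpose in \cite[Section 4]{PS}, and liken their proof to one of
Bernstein's. The insight behind (ii), that the near constancy of $|\sigma|$
prevents a level line from branching, is due to Cecchini and Magnanini. In
place of their stream function we use a test function, in the manner of the
usual perimeter bound for minimal boundaries.

Apart from calculus, Jensen's inequality and Fatou's lemma, we rely on two
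textbook results. The winding number of a loop vanishes at the points of the
unbounded component of its complement. The critical values of a $C^1$
function of \emph{one} real variable form a set of measure zero (Sard's
lemma in its easiest case).

\section{Sign changes and critical points of minimizers}

In this section $f$ and $u$ are as in Theorem \ref{main}. We identify
$(x,y)$ with $z=x+iy$ and write $B_r=\{|z|<r\}$. We begin with the saddle
property.

\begin{lemma}\label{saddle}
Let $D\subset\Om$ be a closed disc, $p\in\R^2$ and
$w(z)=u(z)-\langle p,z\rangle$. Then every connected component of
$D\cap\{w>0\}$ or of $D\cap\{w<0\}$ meets $\pa D$.
\end{lemma}

\begin{proof}
Suppose that a component $U$ misses $\pa D$. Then $U$ is open and $w=0$ on
$\pa U$, so the function $\varphi$ equal to $w$ in $U$ and to $0$ elsewhere
is Lipschitz, with compact support in $\Om$. Since $\int\na\varphi=0$, the
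mean value of $\na u$ over $U$ is $p$. Since $\cJ(u)\le\cJ(u-\varphi)$,
\[
\frac1{|U|}\int_U f(|\na u|)\le f(|p|).
\]
Now $q\mapsto f(|q|)$ is strictly convex on $\R^2$, because $f$ is strictly
convex and strictly increasing. The equality case of Jensen's inequality
thus gives $\na u=p$ in $U$. Hence $\varphi\equiv0$, although $w\ne0$
in $U$.
\end{proof}

A zero of a $C^1$ function on a circle is called \emph{simple} if the
derivative along the circle does not vanish there. If all the zeros are
simple, the function changes sign at each of them, so their number is finite
and even. Moreover, every function close enough to it in the $C^1$ norm has
the same number of zeros, all of them simple.

\begin{lemma}\label{four}
Suppose that $u(0)=0$, that $\na u(0)=0$, and that $u$ does not vanish
identically in any neighborhood of $0$. Let $D\subset\Om$ be a closed disc
centered at $0$. If all the zeros of $u$ on $\pa D$ are simple, then there
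are at least four of them.
\end{lemma}

\begin{proof}
Suppose not. Then there is $\ve>0$ such that, for $|p|\le4\ve$, the function
$w=u-\langle p,z\rangle$ has either no zeros or exactly two simple zeros on
$\pa D$. Thus $\pa D\cap\{w>0\}$ is empty, an arc or the whole circle. By
Lemma \ref{saddle}, $D\cap\{w>0\}$ has at most one component. As this set is
open in $D$,
\begin{equation}\label{conn}
D\cap\{u-\langle p,z\rangle>0\}\quad
\text{is path-connected whenever } |p|\le4\ve .
\end{equation}

\emph{A pencil of planes.} Take a disc $B\subset D$ centered at $0$ in which
$|\na u|\le\ve$, and a point $b\in B$ with $u(b)\ne0$. After rotating the
axes and, if necessary, replacing $u$ by $-u$ (for which \eqref{conn} holds
by the same argument), we may assume that $b$ is real and positive and that
$u(b)>0$. Set $k=u(b)/(2b)$, so that $0<k\le\ve$. Since $u(z)=o(|z|)$, there
is $c\in(0,b)$ with $|u(\pm c)|<kc$. The functions
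\[
w_t=u-kx+ty,\qquad |t|\le3\ve,
\]
therefore satisfy
\[
w_t(-c)>0,\qquad w_t(c)<0,\qquad w_t(b)>0 .
\]
By \eqref{conn}, some path joins $-c$ to $b$ in $P_t=D\cap\{w_t>0\}$. Let
$\theta(t)$ be the increment of $\arg(z-c)$ along it.

\emph{The function $\theta$ is constant.} By Lemma \ref{saddle}, the
component of $D\cap\{w_t<0\}$ that contains $c$ reaches $\pa D$. Its union
with $\R^2\setminus D$ is thus an unbounded connected set disjoint from
$P_t$. Hence every loop in $P_t$ has winding number zero about $c$, and
$\theta(t)$ does not depend on the path chosen. By compactness, a path in
$P_t$ also lies in $P_{t'}$ for all $t'$ near $t$. So $\theta$ is locally
constant, and therefore constant, on $[-3\ve,3\ve]$.

\emph{Its values at $t=\pm3\ve$ differ.} Let $\gamma_+$ be the path from
$-c$ to $b$ along the legs of the right isosceles triangle with hypotenuse
$[-c,b]$ in the upper half-plane, and let $\gamma_-$ be its mirror image in
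the real axis. Both lie in the closed disc with diameter $[-c,b]$, hence in
$B$, where $|\na w_0|\le2\ve$. A point $(x,y)$ of $\gamma_\pm$ is at
distance $\sqrt2\,|y|$ from one of the points $-c$ and $b$, at which
$w_0>0$. Consequently
\[
w_{\pm3\ve}=w_0+3\ve|y|>(3-2\sqrt2)\,\ve|y|\ge0\qquad\text{on }\gamma_\pm .
\]
We may thus compute $\theta(\pm3\ve)$ along $\gamma_\pm$. As $\gamma_+$
passes above $c$ and $\gamma_-$ passes below it, we get $\theta(3\ve)=-\pi$
and $\theta(-3\ve)=\pi$, a contradiction.
\end{proof}

So far we have used only that $f$ is strictly convex and increasing. The
condition $f'(0)>0$ enters now.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u$ has an isolated critical point. We may assume that it is
the origin and that $u(0)=0$. Choose $r>0$ so small that
$\overline{B_r}\subset\Om$ and
\[
\na u\ne0,\qquad f'(0)\le|\sigma|\le\tfrac54\,f'(0)
\qquad\text{in }B_r\setminus\{0\}.
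\]
Let $\varphi$ be a Lipschitz function that vanishes outside $B_r$. Since
$\na u\ne0$ almost everywhere in $B_r$, dominated convergence lets us
differentiate $\cJ(u+\tau\varphi)$ at $\tau=0$, and minimality gives
$\int_{B_r}\langle\sigma,\na\varphi\rangle=0$. We take
\[
\varphi=(r-|z|)^+\,u_n,\qquad u_n=\tanh(nu),\qquad n=1,2,\dots
\]
The vectors $\na u_n$ and $\sigma$ point in the same direction, and
$|u_n|\le1$. Hence
\begin{equation}\label{upper}
\begin{aligned}
f'(0)\int_{B_r}(r-|z|)\,|\na u_n|
&\le\int_{B_r}(r-|z|)\,\langle\sigma,\na u_n\rangle\\
&=\int_{B_r}u_n\Big\langle\sigma,\frac z{|z|}\Big\rangle
\le\tfrac54\,f'(0)\,\pi r^2 .
\end{aligned}
\end{equation}

We now bound the first integral from below. By the implicit function
theorem, the zero set of $u$ in $B_r\setminus\{0\}$ is a countable union of
regular open $C^1$ arcs $\tau\mapsto z_j(\tau)$. If $0<s<r$ and $u$ has a
non-simple zero on $\pa B_s$, then one of these arcs is tangent to $\pa B_s$
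at that zero, so $s$ is a critical value of one of the functions
$\tau\mapsto|z_j(\tau)|$. By Sard's lemma, such radii $s$ form a set of
measure zero.

For every other $s\in(0,r)$, Lemma \ref{four} provides four points of
$\pa B_s$, in cyclic order, at which $u$ is alternately positive and
negative. At these points $u_n$ tends alternately to $1$ and $-1$, and so
\begin{equation}\label{lower}
\liminf_{n\to\infty}\int_{\pa B_s}|\na u_n|\,|dz|\ge8 .
\end{equation}
Polar coordinates, Fatou's lemma and \eqref{upper} now give
\[
4r^2=8\int_0^r(r-s)\,ds
\le\liminf_{n\to\infty}\int_{B_r}(r-|z|)\,|\na u_n|
\le\tfrac54\,\pi r^2 .
\]
This says that $\pi\ge3.2$, which is false.
\end{proof}

\begin{rmk}
In \cite{CM} the same conclusion is obtained for $C^1$ distributional
solutions of \eqref{EL}. That statement also follows from Theorem
\ref{main}. Indeed, in a small disc centered at an isolated critical point,
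convexity gives
\[
f(|\na u+\na\varphi|)\ge f(|\na u|)+\langle\sigma,\na\varphi\rangle
\qquad\text{almost everywhere.}
\]
Since $\sigma$ is bounded, mollification shows that the last term has zero
integral for every Lipschitz $\varphi$ vanishing outside the disc. Thus $u$
is a minimizer in that disc.
\end{rmk}

\begin{rmk}
The same proof shows that the critical set $K$ of $u$ has positive length
near each of its points. More precisely, if $0\in K$ and $\mathcal H^1$
denotes the one-dimensional Hausdorff measure, then
\begin{equation}\label{density}
\liminf_{r\to0^+}\frac{\mathcal H^1(K\cap B_r)}{r}\ge1-\frac\pi4 .
\end{equation}

To see this, we may assume that $u(0)=0$ and that $u$ is not constant near
$0$. Let $M_r$ be the maximum of $f'(|\na u|)$ on $\overline{B_r}$, and let
$\eta=\min\{1,m(r-|z|)^+\}$ with $m>0$. The right derivative of
$\cJ(u-\tau\eta u_n)$ at $\tau=0$ is non-negative, that is,
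\[
\int_{B_r\setminus K}\langle\sigma,\na(\eta u_n)\rangle
\le f'(0)\int_{B_r\cap K}|\na(\eta u_n)| .
\]
Since $\na u_n=0$ on $K$, it follows that
$f'(0)\int\eta\,|\na u_n|\le M_r\int|\na\eta|$. Letting $m\to\infty$, we get
$f'(0)\int_{B_r}|\na u_n|\le2\pi rM_r$.

Let $E$ be the open set of the radii $s\in(0,r)$ for which $\pa B_s$ misses
$K$. The argument that led to \eqref{lower}, applied to the arcs of
$\{u=0\}\setminus K$, shows that \eqref{lower} holds for almost every
$s\in E$. Hence $8f'(0)\,|E|\le2\pi rM_r$. On the other hand,
$\mathcal H^1(K\cap B_r)\ge r-|E|$, because $z\mapsto|z|$ is $1$-Lipschitz.
As $M_r\to f'(0)$ when $r\to0^+$, this proves \eqref{density}.
\end{rmk}

\end{document}
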